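\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}

\begin{document}

\title[Optimality of the Lepin exponents]{Optimality of the Lepin exponents for radial self-similar blow-up in supercritical heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $N\ge3$, $a>-2$ and $p>(N+2+2a)/(N-2)$. We study radial backward self-similar solutions of
\[
u_t=\Delta u+|x|^a u^p,\quad u>0\quad\mbox{in }\R^N\times(0,T).
\]
We prove that a non-constant profile exists if and only if $p$ is smaller than an explicit exponent $p_L(a)$. For $a=0$ and $N\ge 11$ this is Lepin's exponent $1+6/(N-10)$. We also find the exact range for the exponential nonlinearity; in particular, $u_t=\Delta u+e^u$ has no non-constant radial profile of polynomial growth when $N\geq10$. The proofs use the shooting method and count the half-turns around the singular steady state. The main step is the construction of a trapping region from a nonlinear correction of a Pohozaev-type function.
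\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background, assumptions and main results}
Let $N\ge3$, $a>-2$ and $p>1$. The function
\[
u(x,t)=(T-t)^{-\frac{2+a}{2(p-1)}}\,w(r),\qquad r=\frac{|x|}{\sqrt{T-t}},
\]
solves $u_t=\Delta u+|x|^a|u|^{p-1}u$ when
\begin{equation}\label{power}
w''+\Big(\frac{N-1}{r}-\frac r2\Big)w'-\frac{2+a}{2(p-1)}\,w+r^a|w|^{p-1}w=0,\qquad r>0.
\end{equation}
Likewise, $u=-\frac{2+a}2\log(T-t)+w(r)$ solves $u_t=\Delta u+|x|^ae^u$ when
\begin{equation}\label{expo}
w''+\Big(\frac{N-1}{r}-\frac r2\Big)w'-\frac{2+a}{2}+r^ae^w=0,\qquad r>0.
\end{equation}
Solutions of \eqref{power} and \eqref{expo} are always meant to be regular at the origin: $w\in C([0,+\infty))\cap C^2((0,+\infty))$ and $rw'(r)\to0$ as $r\to0^+$. They describe the possible shapes of a radial solution which blows up at the origin at the self-similar rate. We ask for which values of the parameters a non-constant shape is possible.

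Let us first recall what is known about \eqref{power} with $a=0$. The constant solutions are $0$ and $\pm\kappa$, where $\kappa=(p-1)^{-1/(p-1)}$. Giga and Kohn \cite{GK} proved that there are no other bounded solutions if $p\le (N+2)/(N-2)$. Between this value and the Joseph--Lundgren exponent there are infinitely many positive solutions, see Troy \cite{Troy}, Lepin \cite{Lepin88} and Budd and Qi \cite{BuddQi}. For $N\geq 11$, Lepin \cite{Lepin90} showed that a non-constant positive solution still exists as long as
\[
p<p_L:=1+\frac{6}{N-10}.
\]
This raised the question whether $p_L$ is the true threshold. Mizoguchi \cite{Miz04} proved non-existence for $p>1+7/(N-11)$ in high dimensions. Non-existence for all $p>p_L$ is stated in \cite{Miz09} and is often quoted, but Pol\'a\v cik and Quittner \cite{PQ} report that the proof given there is not complete. The endpoint $p=p_L$ is not included in that statement.

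The weighted equation was studied by Filippas and Tertikas \cite{FT}. More recently, Iagar, Mu\~noz and S\'anchez \cite{IMS} proved existence for every supercritical $p$ when $a\ge2$. For $0<|a|<2$ they introduced generalized Lepin exponents, proved existence below them, and gave numerical evidence of their optimality. As for \eqref{expo} with $a=0$, Eberly and Troy \cite{ET} found solutions with logarithmic behavior at infinity for $3\le N\le9$, while there are none for $N=1,2$, see \cite{BE}. We are not aware of an answer for $N\ge10$.

In this paper we determine the threshold in all these cases. Set
\[
p_S(a):=\frac{N+2+2a}{N-2},\qquad
k:=\begin{cases}1&\mbox{if }a<0,\\ 2&\mbox{if }a\ge0,\end{cases}\qquad
m(\gamma):=(N-2)(\gamma-2-a)-\gamma^2,
\]
and, with the convention $\min\emptyset=+\infty$,
\begin{equation}\label{pL}
p_L(a):=1+\min\left\{\frac{(2+a)(2\gamma-2-a)}{m(\gamma)}\,:\,0<\gamma\le 2k,\ m(\gamma)>0\right\}.
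\end{equation}

\begin{remark}\label{rem:pL}
For $a\ge-1$ only $\gamma=2k$ matters in \eqref{pL}, see Lemma \ref{lem:L}. Thus
\[
p_L(a)=\begin{cases}
1+\dfrac{(2+a)(6-a)}{(N-2)(2-a)-16}&\mbox{if }a\ge0,\\[3mm]
1+\dfrac{4-a^2}{(N-2)|a|-4}&\mbox{if }-1\le a<0,
\end{cases}
\]
when the denominator is positive, and $p_L(a)=+\infty$ otherwise. In particular $p_L(0)=p_L$ for $N\geq11$, and $p_L(a)=+\infty$ for $a\ge2$. \hfill$\diamond$
\end{remark}

Our main result requires no condition at infinity.

\begin{theorem}\label{th:power}
Let $N\ge3$, $a>-2$ and $p>p_S(a)$.
\begin{itemize}
\item[(i)] If $p\ge p_L(a)$, then \eqref{power} has no non-constant positive solution.
\item[(ii)] If $p<p_L(a)$, then \eqref{power} has a positive solution such that $r^{\frac{2+a}{p-1}}w(r)$ has a finite positive limit as $r\to+\infty$.
\end{itemize}
\end{theorem}

Every local solution of \eqref{expo} is global, so a growth condition is needed in that case.

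\begin{theorem}\label{th:expo}
Let $N\ge3$ and $a>-2$. Equation \eqref{expo} has a non-constant solution of at most polynomial growth if and only if $m<0$ on $(0,2k]$. In particular, for $a=0$ such a solution exists if and only if $N\le9$.
\end{theorem}

The contribution of the paper is the non-existence part of these theorems. To the best of our knowledge, it is new for $a\neq0$, for the endpoint $p=p_L$, and for the exponential nonlinearity. For $a=0$ and $p>p_L$ it gives a complete proof, independent of \cite{Miz09}, of the statement made there. The existence part is essentially due to the authors quoted above; we include a short proof which treats all cases together.

For $0\le a<2$, positivity is not a restriction.

\begin{theorem}\label{th:sign}
Let $N\ge3$, $0\le a<2$ and $p>p_S(a)$. Then no bounded solution of \eqref{power} changes sign.
\end{theorem}

For the model equation we obtain the following consequence.

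\begin{corollary}\label{cor:model}
Let $a=0$, $N\ge11$ and $p\ge1+6/(N-10)$. Then:
\begin{itemize}
\item[(i)] the only bounded solutions of \eqref{power} are $0$ and $\pm\kappa$;
\item[(ii)] if $u$ is a radial classical solution of $u_t=\Delta u+|u|^{p-1}u$ in $\R^N\times(0,T)$ and $(T-t)^{1/(p-1)}u$ is bounded, then $(T-t)^{1/(p-1)}u(y\sqrt{T-t},t)$ converges to $0$, $\kappa$ or $-\kappa$ as $t\to T$, locally uniformly in $y$.
\end{itemize}
\end{corollary}

\subsection{Ideas of the proofs and plan of the paper}
For the existence part, we adapt the half-turn count used by Boscaggin, Colasuonno and Noris \cite{BCN} for radial Neumann problems with nonlinearities such as $h^p-h$. They shoot from the center and count the half-turns of the orbit around the equilibrium $h=1$. To control the orbit they use two devices. The first, going back to Castro and Kurepa \cite{CK}, is a Pohozaev-type function which carries information from the center outwards. The second is a pair of curves in the phase plane which the orbit cannot cross.

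The quotient of $w$ by the singular steady state solves an equation with this same nonlinearity, and the behavior at $r=+\infty$ takes the place of the Neumann condition. When $p<p_L(a)$, orbits shot from large data make at least $k$ half-turns, and a continuity argument gives a solution.

The difficulty is to exclude \emph{every} initial datum when $p\ge p_L(a)$. For $a\geq0$, the natural Pohozaev-type function $\Pi$, of the kind used in \cite{GK,Miz04,Miz09}, obeys a differential inequality of the right sign except on a bounded interval of radii. This interval is not empty when $a=0$. We overcome the problem by a construction which resembles both devices. We subtract from $\Pi$ a truncated quadratic term, and we ask for the right sign only on the zero set of the resulting function. This zero set is a moving curve which the orbit cannot cross, and it prevents a second half-turn, even at infinity.

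For $a<0$ a Riccati comparison is enough. It is similar to the argument of Bizo\'n and Wasserman \cite{BW} for the harmonic map flow.

Section \ref{sec:shooting} sets up the shooting problem. In Section \ref{sec:trap} we construct the trapping region and prove non-existence. The proofs of the main results are completed in Section \ref{sec:main}. An a priori bound needed for $a<0$ is proved in the Appendix.

\section{The shooting approach}\label{sec:shooting}
We treat the two equations at once. Let $\beta=1/(p-1)$ for \eqref{power} and $\beta=0$ for \eqref{expo}, and put
\[
n=1+\frac a2,\qquad\theta=1+\beta,\qquad A=\frac{N-2}2-2\beta n,\qquad b=nA+\beta n^2 .
\]
We always assume $A>0$; for \eqref{power} this means $p>p_S(a)$. By a \emph{profile} we mean a positive solution of \eqref{power} if $\beta>0$, and a solution of \eqref{expo} of at most polynomial growth if $\beta=0$. The letters $c$ and $K$ denote positive constants which may depend on the solution.

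Write $z=r^2/4=e^s$ and denote $d/ds$ by a dot. Define
\[
P=\begin{cases}(p-1)\,z\,r^a|w|^{p-1}&\mbox{if }\beta>0,\\ z\,r^ae^w&\mbox{if }\beta=0,\end{cases}
\qquad\qquad\sigma=\frac{\dot P}{P}.
\]
Thus $\sigma=n+\dot w/(\beta w)$ if $\beta>0$, and $\sigma=n+\dot w$ if $\beta=0$. After multiplication by $z$, equation \eqref{power} reads
\[
\ddot w+\Big(\frac{N-2}2-z\Big)\dot w+\beta(P-nz)w=0,
\]
and \eqref{expo} takes the same form with last term $P-nz$. Where $P>0$, both are equivalent to
\begin{equation}\label{sys}
\dot P=\sigma P,\qquad \dot\sigma=-\beta\sigma^2+(z-A)\sigma+b-P .
\end{equation}
The equilibrium $(P,\sigma)=(b,0)$ is the singular steady state. On any other orbit the zeros of $\sigma$ are simple, and they mark the half-turns around $(b,0)$.

Since $a>-2$, the usual contraction argument gives a unique local solution for each value of $w(0)$, and $(w,rw')$ depends continuously on this value and on the coefficients. Hence for each $d>0$ there is one such solution $(P_d,\sigma_d)$ of \eqref{sys}, with $w(0)>0$ if $\beta>0$, satisfying
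\begin{equation}\label{ic}
z^{-n}P_d\to d,\qquad \sigma_d\to n,\qquad\dot\sigma_d\to0\qquad\mbox{as }s\to-\infty .
\end{equation}
It depends continuously on $d$, uniformly on each half-line $(-\infty,\bar s]$ on which it is defined. By \eqref{sys}, $\sigma_d$ and $P_d$ stay bounded above for bounded $s$. So the solution can cease to exist only if $\sigma_d\to-\infty$, and then $\beta>0$ and $w$ reaches a simple zero.

We record some consequences of \eqref{sys}. Let $\rho=z^Ae^{-z}$. Differentiating the second equation gives
\begin{equation}\label{sigma2}
\ddot\sigma=(z-A-2\beta\sigma)\dot\sigma+(z-P)\sigma,\quad\mbox{that is,}\quad
\frac{d}{ds}\big(\rho P^{2\beta}\dot\sigma\big)=\rho P^{2\beta}(z-P)\sigma .
\end{equation}
The function $v=P^\beta\sigma$ satisfies
\begin{equation}\label{v}
\dot v=(z-A)v+(b-P)P^\beta,\qquad \ddot v+(A-z)\dot v+(\theta P-\beta b-z)v=0 .
\end{equation}
The linearization at $(b,0)$, for $z\to0$, is governed by the polynomial
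\[
\chi(\lambda):=\lambda^2-A\lambda+b=\lambda^2+A(n-\lambda)+\beta n^2 .
\]
The relevant condition is
\begin{itemize}
\item[$(L)$] there exists $\lambda\in(0,k]$ such that $\chi(\lambda)\le0$.
\end{itemize}

\begin{lemma}\label{lem:L}
If $\beta>0$, then $(L)$ is equivalent to $p\ge p_L(a)$. If $\beta=0$, it is equivalent to $m(\gamma)\ge0$ for some $\gamma\in(0,2k]$. Any $\lambda$ as in $(L)$ satisfies $\lambda>n$. If $a\geq-1$, then $(L)$ implies $\chi(k)\le0$.
\end{lemma}
\begin{proof}
Clearly $\chi>0$ on $(0,n]$. The two equivalences then follow from
\[
4\chi(\gamma/2)=\beta(2+a)(2\gamma-2-a)-m(\gamma).
\]
Under $(L)$ the roots of $\chi$ are real, so $A^2\ge4b\ge4nA$. If $a\ge-1$ this gives $A/2\ge2n\ge k$, and $\chi$ is decreasing on $(0,k]$.
\end{proof}

The next lemma is the only place where the growth condition for $\beta=0$ is used.

\begin{lemma}\label{lem:below}
Every profile satisfies $\sigma\ge-1$ for $z>A+b$.
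\end{lemma}
\begin{proof}
If $\sigma<-1$ and $z>A+b$, then $\dot\sigma\le-\beta\sigma^2+(z-A-b)\sigma<0$, so these inequalities persist. If $\beta>0$, then $\sigma$ reaches $-\infty$ at a finite $s$. If $\beta=0$, then $\dot w\le\sigma\le-c\,e^zz^{-A-b}$. Neither is possible for a profile.
\end{proof}

We now count the half-turns at the two ends of the range of $d$.

\begin{lemma}\label{lem:ends}
{\rm(i)} Let $\bar s\in\R$. If $d$ is small enough, then $\sigma_d>0$ on $(-\infty,\bar s]$ and $\sigma_d(\bar s)>n$.

{\rm(ii)} Suppose that $(L)$ fails. There is $\bar s\in\R$ such that, for all large $d$, $\sigma_d$ is defined on $(-\infty,\bar s]$ and has at least $k$ zeros there. Moreover, $\sup_{s\le\bar s}\sigma_d(s)\to n$ as $d\to+\infty$.
\end{lemma}
\begin{proof}
(i) Consider $w/w(0)$ if $\beta>0$, and $w-w(0)$ if $\beta=0$. As $d\to0$, this function converges to a solution of the equation without the term containing $r^a$. That solution has positive derivative for $r>0$. Hence $\sigma_d$ converges, uniformly on $(-\infty,\bar s]$, to a function which is larger than $n$.

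(ii) Define the energy
\[
V=\frac12P^{2\beta}\sigma^2+\Phi(P),\qquad\Phi(P)=\int_b^P(\tau-b)\tau^{2\beta-1}\,d\tau .
\]
By \eqref{v}, $\dot V=(z-A)v^2$. For $0<\ell<\Phi(0^+)\le+\infty$ the sets $\{V\le\ell\}$ are compact subsets of $\{P>0\}$, and they shrink to $(b,0)$ as $\ell\to0$.

Put $\varepsilon=d^{-1/n}$ and $s=s'+\log\varepsilon$, so that $z=\varepsilon e^{s'}$ and $P_d\sim e^{ns'}$ at $-\infty$. This amounts to rescaling $w$ so that its initial value does not depend on $d$. As $d\to+\infty$, the orbit converges, uniformly on half-lines $s'\le S$, to an orbit of \eqref{sys} with $z$ replaced by $0$. Along the limit orbit $\dot V=-Av^2$ and $V<\Phi(0^+)$. So it is global, and it tends to $(b,0)$ by LaSalle's principle. It also satisfies $\sigma\le n$, since $\dot\sigma<0$ wherever $\sigma\ge n$.

Given a small $\ell>0$, fix $S$ such that $V<\ell$ at $s'=S$ on the limit orbit. The same holds for $(P_d,\sigma_d)$ when $d$ is large, and then $V<\ell$ up to $z=A$. Beyond $z=A$ we use continuous dependence. It follows that $(P_d,\sigma_d)\to(b,0)$ uniformly on compact intervals of $s$, and that $\sup_{s\le\bar s}\sigma_d\to n$ for every $\bar s$.

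Consequently, the coefficients of the second equation in \eqref{v} converge locally uniformly to those of
\begin{equation}\label{lin}
\ddot v+(A-z)\dot v+(b-z)v=0 .
\end{equation}
We claim that \eqref{lin} has a non-trivial solution with at least $k+1$ zeros. If $\chi$ has no real roots, then \eqref{lin} is oscillatory at $-\infty$. Otherwise, since $(L)$ fails, the smaller root satisfies $k<\lambda\le A/2$. Then \eqref{lin} has the solution
\[
v_1=z^{-\lambda}M(1-\lambda,A+1-2\lambda,z),
\]
where $M$ is Kummer's function. For $\alpha_1<0<\alpha_2$, the function $M(\alpha_1,\alpha_2,\cdot)$ has exactly $\lceil-\alpha_1\rceil$ positive zeros \cite[\S13.9]{NIST}, so $v_1$ has at least $k$ zeros. Since $1/(\rho v_1^2)$ is not integrable at $-\infty$, an independent solution $v_2$ satisfies $v_1/v_2\to0$ there. For $s_0$ near $-\infty$, the solution $v_1-\frac{v_1(s_0)}{v_2(s_0)}v_2$ vanishes at $s_0$ and near each zero of $v_1$. This proves the claim.

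Choose a compact interval containing these $k+1$ zeros in its interior. For large $d$, the second equation in \eqref{v} also has a solution with $k+1$ zeros in it. By Sturm's separation theorem, $P_d^\beta\sigma_d$ has at least $k$ zeros there.
\end{proof}

\section{A trapping-type property}\label{sec:trap}
In this section we prove that $(L)$ excludes non-constant profiles. We start with the harder case $a\ge0$, that is, $n\ge1$. Set
\[
B:=\chi(1),\qquad\delta:=-\chi(2),\qquad D:=4\theta^2-(1+4\beta)B .
\]
We have
\begin{equation}\label{B}
B+\delta=A-3,\qquad B-\theta=(n-1)\big(A+\beta(n+1)\big).
\end{equation}
Since $1+4\beta=4\theta-3$, it follows that
\begin{equation}\label{D}
B\ge\theta\quad\mbox{and}\quad D\le3\theta\qquad\mbox{if }n\ge1 .
\end{equation}
We introduce the quantities
\[
Z:=z-A+3,\qquad E:=P-b+(2-Z)\sigma+\Big(\frac12+\beta\Big)\sigma^2,\qquad \Pi:=ZE+B\sigma .
\]
Notice that $\sigma=E=0$ only at the equilibrium.

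\begin{lemma}\label{lem:Poh}
Every solution of \eqref{sys} satisfies
\begin{align}
\dot\sigma&=\tfrac12\sigma^2-\sigma-E,\label{sE}\\
\dot E&=\Pi-(2+2\beta\sigma)E+\tfrac12(Z-4\theta)\sigma^2,\label{E}
\end{align}
and the Pohozaev-type identity
\begin{equation}\label{Poh}
\dot\Pi=(Z-1-2\beta\sigma)\Pi+\delta E+\tfrac12\big[(Z-2\theta)^2-D\big]\sigma^2 .
\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{sE} is the second equation in \eqref{sys}. Next,
\[
\dot E=\sigma P-z\sigma+\big(2-Z+(1+2\beta)\sigma\big)\dot\sigma .
\]
We eliminate $P$ by the definition of $E$, and $\dot\sigma$ by \eqref{sE}. The cubic terms cancel, and we get
\[
\dot E=(Z-2-2\beta\sigma)E+(1-A+b)\sigma+\big(\tfrac12Z-2\theta\big)\sigma^2,
\]
which is \eqref{E}. Finally, $\dot Z=Z+B+\delta$ by \eqref{B}. Hence
\[
\dot\Pi=(Z-1-2\beta\sigma)ZE+\delta E+(Z-1)B\sigma+\big(\tfrac12Z^2-2\theta Z+\tfrac12B\big)\sigma^2,
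\]
and \eqref{Poh} follows by adding and subtracting $2\beta B\sigma^2$.
\end{proof}

When $D>0$, the last term in \eqref{Poh} has the wrong sign for $|Z-2\theta|<\sqrt D$. This always occurs for $a=0$, where $D=3\theta$. We therefore correct $\Pi$. Let $E_+=\max\{E,0\}$ and
\[
H:=B\sigma+E_+\big(Z-\min\{\omega E_+,2\}\big),\qquad
\omega:=\begin{cases}3\theta^2/B^2&\mbox{if }D>0,\\ 0&\mbox{if }D\le0.\end{cases}
\]
The following trapping property is the central step of the paper.

\begin{proposition}\label{prop:trap}
Suppose that $a\ge0$ and that $(L)$ holds. Then, for every $d>0$, we have $H>0$ along $(P_d,\sigma_d)$, as long as this solution is defined.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:L}, $1\le n<2$ and $\delta\ge0$. By \eqref{ic} and \eqref{sE}, $E\to n(n-2)/2<0$ as $s\to-\infty$. So $H=B\sigma>0$ near $-\infty$. Suppose by contradiction that $H$ has a first zero $s_1$.

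If $E(s_1)\le0$, then $\sigma(s_1)=0$. The orbit is not the equilibrium, so $E(s_1)<0$. Then $\dot H(s_1)=-BE(s_1)>0$, which is impossible at a first zero. Hence $E(s_1)>0$.

If $D\le0$, then near $s_1$ we have $H=\Pi$ and $\dot\Pi\ge(Z-1-2\beta\sigma)\Pi$, by \eqref{Poh}. So $\Pi$ cannot vanish at $s_1$.

It remains to consider $D>0$. In this case the definition of $D$ gives
\begin{equation}\label{betaB}
0\le\beta B\le\theta^2 .
\end{equation}
Near $s_1$ we have $H=\max\{H_1,H_2\}$, where
\[
H_1=\Pi-\omega E^2,\qquad H_2=\Pi-2E .
\]
We show that each $H_i$ which vanishes at $s_1$ has positive derivative there. This forces $H<0$ just before $s_1$, a contradiction. From now on all functions are evaluated at $s_1$, and we write
\[
J=\omega E>0,\qquad y=\frac{B\sigma}{E}.
\]

\emph{Case $H_1=0$.} Here $J\le2$, $\Pi=JE$ and $Z=J-y$. By \eqref{E}, \eqref{Poh} and $\delta\geq0$,
\begin{align*}
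\dot H_1=\dot\Pi-2J\dot E&\ge JE\,(Z+3-2J+2\beta\sigma)+\tfrac12\big[(Z-2\theta)^2-D+2J(4\theta-Z)\big]\sigma^2\\
&=JE\,(3-J-y+2\beta\sigma)+\tfrac12\big[(y+2\theta)^2+J(4\theta-J)-D\big]\sigma^2 .
\end{align*}
We multiply by $B^2/E^2$ and use $\omega B^2=3\theta^2$, $D\le3\theta$ and $4\theta-J\ge2\theta$. In terms of $q=y(y+2\theta)$, we obtain
\begin{align*}
\frac{B^2}{E^2}\dot H_1&\ge3\theta^2(3-J-y)+2\beta BJy+\frac{q^2}2+J\theta y^2-\frac{3\theta}2y^2\\
&=3\theta^2(3-J)+\frac{q^2}2-\frac{3\theta}2q+J\big(2\beta By+\theta y^2\big).
\end{align*}
The last term is non-negative if $y\ge0$. If $y<0$, it is at least $J\theta q$, by \eqref{betaB}. Since $0<J\le2$, in both cases
\[
\frac{B^2}{E^2}\dot H_1\ge3\theta^2+\frac{q^2}2-\frac{3\theta}2|q|\ge\frac{15}8\theta^2>0 .
\]

\emph{Case $H_2=0$.} Here $J\ge2$, $\Pi=2E$ and $Z=2-y$. In the same way,
\begin{align*}
\dot H_2=\dot\Pi-2\dot E&\ge2E(Z-1)+\tfrac12\big[(Z-2\theta)^2-D+2(4\theta-Z)\big]\sigma^2\\
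&=2E(1-y)+\tfrac12\big[(y+2\theta-1)^2+4\theta-1-D\big]\sigma^2 .
\end{align*}
We have $4\theta-1-D\ge\theta-1\ge0$ and $\sigma^2=y^2EJ/(3\theta^2)\ge2y^2E/(3\theta^2)$. Therefore
\[
\frac{\dot H_2}{2E}\ge1-y+\frac{y^2(y+2\theta-1)^2}{6\theta^2}.
\]
The right-hand side is positive for $y<1$. For $y\ge1$ it is at least $1-y+\frac23y^2$, which is positive as well.
\end{proof}

Orbits which never complete a half-turn are handled by means of the function
\[
\eta:=E+\tfrac12\sigma^2=\sigma^2-\sigma-\dot\sigma .
\]
From \eqref{sE} and \eqref{E} we get $\dot\eta=(Z-2-(1+2\beta)\sigma)\eta+\sigma(B-2\theta\sigma+\theta\sigma^2)$. With $\mu=z^{A-1}e^{-z}P^{1+2\beta}$, this becomes
\begin{equation}\label{eta}
\frac d{ds}(\mu\eta)=\mu\sigma\big[B-\theta+\theta(\sigma-1)^2\big].
\end{equation}

\begin{lemma}\label{lem:mono}
Let $a\ge0$. If a solution of \eqref{sys} satisfies $\sigma>0$ on a half-line $(s_0,+\infty)$, then $\eta\le0$ there.
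\end{lemma}
\begin{proof}
By \eqref{v}, the positive function $\tilde v=\rho^{1/2}v$ solves
\[
\ddot{\tilde v}+\Big[\theta P-\beta b-\frac z2-\frac{(z-A)^2}4\Big]\tilde v=0 .
\]
By Sturm's comparison theorem, the bracket is less than $1$ somewhere in each interval $[s,s+\pi]$. As $P$ is increasing, this gives $P\le Kz^2$ for large $s$.

Suppose that $\eta>0$ at some point. By \eqref{D} and \eqref{eta}, $\mu\eta\ge c$ from that point on. Hence
\[
\frac d{ds}\Big(\frac{z\sigma}P\Big)=-\frac{z\eta}P\le-c\,z^{2-A}e^zP^{-2\theta}\to-\infty\qquad\mbox{as }s\to+\infty,
\]
which contradicts $\sigma>0$.
\end{proof}

\begin{proposition}\label{prop:non1}
If $a\ge0$ and $(L)$ holds, then every profile is constant.
\end{proposition}
\begin{proof}
Suppose first that $\sigma>0$ on $\R$. Then $\mu\eta$ is non-decreasing and tends to $0$ at $-\infty$. It is non-positive by Lemma \ref{lem:mono}, so it vanishes identically. By \eqref{eta} and \eqref{B} we get $\sigma\equiv1=n$, which means that $w$ is constant.

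Suppose now that $\sigma$ has a zero $s_0$. By Proposition \ref{prop:trap}, wherever $\sigma\le0$ we have $E>0$ and $\Pi\ge H>0$. In particular $\dot\sigma=-E<0$ at every zero of $\sigma$, so $\sigma<0$ on $(s_0,+\infty)$. For large $s$, \eqref{Poh} gives $\dot\Pi\ge(Z-1)\Pi$, and therefore
\[
ZE\ge\Pi\ge c\,e^zz^{2-A}.
\]
Thus $E\to+\infty$. By Lemma \ref{lem:below}, $\sigma$ is bounded. But then \eqref{sE} gives $\dot\sigma\to-\infty$, a contradiction.
\end{proof}

We turn to $a<0$, that is, $0<n<1$. We need the following bound, which is proved in the Appendix.

\begin{lemma}\label{lem:app}
Let $a<0$. If $\sigma_d$ is defined and positive on $\R$, then $\sigma_d\le n$.
\end{lemma}

\begin{proposition}\label{prop:non2}
If $a<0$ and $(L)$ holds, then there is no profile.
\end{proposition}
\begin{proof}
Fix $\lambda\in(n,1]$ with $\chi(\lambda)\le0$, and suppose that a profile exists. We shall use twice the following fact. If
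\begin{equation}\label{Ric}
\dot R\ge R(z-K-R),
\end{equation}
then $R$ stays positive once it is positive. If moreover \eqref{Ric} holds up to $+\infty$, then $R\to+\infty$, because $\frac d{ds}(1/R)\le1-(z-K)/R$.

Assume first that $\sigma>0$ on $\R$, and let $R=\lambda-\sigma+\dot\sigma/\sigma$. Using \eqref{sigma2}, and eliminating $P$ by \eqref{sys}, we find
\[
\dot R=R(z-A+2\lambda-2\theta\sigma-R)-\chi(\lambda)+(1-\lambda)z+\theta\sigma(2\lambda-\sigma).
\]
By Lemma \ref{lem:app}, \eqref{Ric} holds on $\R$. Also $R\to\lambda-n>0$ at $-\infty$. Hence $\dot\sigma/\sigma\to+\infty$ at $+\infty$, which contradicts $\sigma\le n$.

So $\sigma$ has a first zero $s_0$, and $P(s_0)>b$. Let $s_1<s_0$ be the point at which $P=b$. Where $\sigma\ne0$, we now set
\begin{equation}\label{R2}
R=\lambda+\frac{\dot v}v=z-A+\lambda+\frac{b-P}\sigma .
\end{equation}
By \eqref{v},
\[
\dot R=R(z-A+2\lambda-R)-\chi(\lambda)+(1-\lambda)z+\theta(b-P),
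\]
so \eqref{Ric} holds wherever $P\le b$. Since $R\to\lambda+\beta n>0$ at $-\infty$, we get $R(s_1)>0$. In view of \eqref{R2}, this means that $z-A+\lambda>0$ for $s\ge s_1$.

Consider the maximal interval to the right of $s_0$ on which $\sigma<0$. There $P$ is decreasing. As long as $P\ge b$, we have $R\ge z-A+\lambda>0$ by \eqref{R2}. Afterwards $R$ stays positive by \eqref{Ric}. Thus $e^{\lambda s}|v|$ is increasing, and the interval is $(s_0,+\infty)$. Whether or not $P$ drops below $b$, we have $R\to+\infty$, and so $v\to-\infty$. As $P$ is bounded, $\sigma=P^{-\beta}v\to-\infty$. This contradicts Lemma \ref{lem:below}.
\end{proof}

\section{Proof of the main results}\label{sec:main}
We first show that the count in Lemma \ref{lem:ends} produces a profile whenever $(L)$ fails.

\begin{proposition}\label{prop:ex}
If $(L)$ fails, there is $d>0$ such that $(P_d,\sigma_d)$ is defined on $\R$ and $P_d$ has a finite positive limit at $+\infty$.
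\end{proposition}
\begin{proof}
It is enough to find a global solution such that $\sigma_d$ is integrable at $+\infty$.

\emph{Case $a\ge0$.} Let $z_*=\max\{A,b\}$. We start with the following observation.
\begin{itemize}
\item[$(*)$] If $\sigma<0$ and $\dot\sigma<0$ at a point with $z>z_*$, then $\sigma$ is decreasing from that point on.
\end{itemize}
Indeed, at a first later zero of $\dot\sigma$ we would have $P=b+(z-A)\sigma-\beta\sigma^2<b<z$. Then $\ddot\sigma<0$ by \eqref{sigma2}, which is impossible.

Let $\mathcal S$ be the open set of those $d$ for which $\sigma_d$ has at least two zeros. It is not empty, by Lemma \ref{lem:ends}(ii). By $(*)$, if $\sigma_d>0$ for $z\le z_*$, then a whole neighborhood of $d$ is disjoint from $\mathcal S$. So $d_*=\inf\mathcal S$ is positive, by Lemma \ref{lem:ends}(i), and $\sigma_{d_*}$ has a zero with $z\le z_*$. This zero is unique, because $d_*\notin\mathcal S$.

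Suppose that $\sigma_{d_*}$ is not global. Then $\beta>0$ and $w$ has a first zero, at which $\dot w+n\beta w<0$. While $w>0$, the function $\sigma$ has the sign of $\dot w+n\beta w$. By continuous dependence for \eqref{power}, $\sigma_d$ then has exactly one zero for all $d$ near $d_*$, contrary to the definition of $d_*$.

By $(*)$, the same contradiction arises if $\dot\sigma_{d_*}<0$ at a point with $z>z_*$. Hence $\sigma_{d_*}<0\le\dot\sigma_{d_*}$ for $z>z_*$, and \eqref{sys} gives $|\sigma_{d_*}|\le b/(z-A)$. This is integrable in $s$ at $+\infty$.

\emph{Case $a<0$.} Consider the open sets
\begin{align*}
\mathcal S_+&=\{d>0:\ \mbox{for some }s,\ \sigma_d>0\mbox{ on }(-\infty,s]\mbox{ and }\dot\sigma_d(s)>0\},\\
\mathcal S_-&=\{d>0:\ \sigma_d\mbox{ has a first zero }s_0,\mbox{ and }\sigma_d<1\mbox{ on }(-\infty,s_0]\}.
\end{align*}
By Lemma \ref{lem:ends}, $\mathcal S_+$ contains all small $d$ and $\mathcal S_-$ contains all large $d$.

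The two sets are disjoint. Indeed, if $d\in\mathcal S_-$, then $P/z$ decreases from $+\infty$ on $(-\infty,s_0]$. By \eqref{sigma2}, the function $\rho P^{2\beta}\dot\sigma$ first decreases and then possibly increases. It tends to $0$ at $-\infty$ and is negative at $s_0$, so it is negative in between.

By connectedness, some $d$ belongs to neither set. For this $d$ the solution is global, with $0<\sigma\le n$ and $\dot\sigma\le0$. Then $P\le d\,z^n$, and \eqref{sys} gives $(z-A)\sigma\le d\,z^n+\beta n^2$. Since $n<1$, $\sigma$ is integrable at $+\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:power} and \ref{th:expo}]
By Lemma \ref{lem:L}, the ranges in which non-existence is claimed are exactly those in which $(L)$ holds. There we apply Propositions \ref{prop:non1} and \ref{prop:non2}.

If $(L)$ fails, Proposition \ref{prop:ex} applies. For $\beta>0$ it gives a positive solution such that $r^{2+a}w^{p-1}$ has a finite positive limit. For $\beta=0$ it gives a solution such that $w+(2+a)\log r$ has a finite limit.

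Finally, for $a=\beta=0$, condition $(L)$ reduces to $m(4)=2(N-10)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sign}]
Let $w\not\equiv0$ be a bounded solution, and suppose that it has a zero. The function $h=z^{n\beta}w$ satisfies
\begin{equation}\label{h}
\ddot h+(A-z)\dot h+\beta(P-b)h=0,\qquad\beta P=2^a|h|^{p-1}.
\end{equation}
Hence $\tilde h=\rho^{1/2}h$ solves
\[
\ddot{\tilde h}+\Big[\beta(P-b)+\frac z2-\frac{(z-A)^2}4\Big]\tilde h=0 .
\]
Since $P\le Kz^n$ and $n<2$, the bracket is negative for large $s$. So $h$ has a last zero $s_*$, and we may assume that $h>0$ on $(s_*,+\infty)$.

Consider the energy
\[
\mathcal E=\frac{\dot h^2}2+F(h),\qquad F(h)=\frac{2^a|h|^{p+1}}{p+1}-\frac{\beta b}2h^2 .
\]
It tends to $0$ at $-\infty$, is positive at $s_*$, and satisfies $\dot{\mathcal E}=(z-A)\dot h^2$. Therefore $z>A$ at $s_*$, and $\mathcal E$ is positive and strictly increasing afterwards.

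Suppose that $\dot h(s_0)=0$ for some $s_0>s_*$. At any such point $F(h)>0$, so $P>b$ and $\ddot h<0$ by \eqref{h}. Hence $h$ is decreasing on $(s_0,+\infty)$. There $F(h)\le F(h(s_0))=\mathcal E(s_0)$, and so $\dot h^2\ge2(\mathcal E-\mathcal E(s_0))$. Thus $\dot h\le-c$ for large $s$, which contradicts $h>0$.

We conclude that $\sigma=\dot h/(\beta h)>0$ on $(s_*,+\infty)$, and Lemma \ref{lem:mono} gives $\eta\le0$ there. On the other hand, as $s\to s_*^+$ we have $\sigma\to+\infty$, and hence
\[
\eta=P-b+(2-Z)\sigma+\theta\sigma^2\to+\infty .
\]
This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:model}]
Part (i) follows from Theorems \ref{th:power} and \ref{th:sign}.

For (ii) we use a fact which Giga and Kohn \cite{GK} proved for every $p>1$. Under the stated bound, each sequence $t_i\to T$ has a subsequence along which the rescaled functions converge locally uniformly to a bounded solution of
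\[
\Delta w-\frac12\,y\cdot\nabla w-\frac{w}{p-1}+|w|^{p-1}w=0\quad\mbox{in }\R^N .
\]
Here the limits are radial, so they belong to $\{0,\kappa,-\kappa\}$ by (i). The set of limits is connected, so it is a single point.
\end{proof}

\section{Appendix}
We prove Lemma \ref{lem:app}. The argument adapts to $a<0$ the classical comparison with the solution $2N-r^2$ of the equation linearized at $\kappa$, cf.\ \cite{BE}.

\begin{proof}[Proof of Lemma \ref{lem:app}]
We first show that $z-P$ changes sign exactly once. Let
\[
\nu=A+1+2\beta,\qquad Y=P-z\sigma+\nu(\sigma-1).
\]
By \eqref{sys},
\[
\dot\sigma=-Y-\beta(\sigma-1)^2+(\sigma-1)+B-\theta,\qquad
\dot Y=\sigma Y+(z-\nu)\big[\sigma(\sigma-1)-\dot\sigma\big].
\]
Combining the two relations, we get
\[
\frac d{ds}\Big(\frac{z^\nu e^{-z}Y}P\Big)=\frac{z^\nu e^{-z}}P\,(z-\nu)\big[\theta(\sigma-1)^2+\theta-B\big].
\]
Since $n<1$, \eqref{B} gives $B<\theta$. So $z^\nu e^{-z}Y/P$ is strictly decreasing for $z<\nu$ and strictly increasing for $z>\nu$. It tends to $0$ as $z\to0$, because $\nu>n$. Its limit at $+\infty$ is non-positive, because $Y\le P$ for $z\ge\nu$. Hence $Y<0$ everywhere.

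Regard $W=z/P>0$ as a function of $z$. Then $W(0^+)=0$ and
\[
(z-\nu)\frac{dW}{dz}-(W-1)=\frac YP<0 .
\]
Thus $W(\nu)>1$, and $(W-1)/(z-\nu)$ is strictly decreasing on $(0,\nu)$ and on $(\nu,+\infty)$. On the second interval this quotient is larger than $-1/(z-\nu)$, so its limit is non-negative and it is positive. It follows that there is $z_1\in(0,\nu)$ such that $P>z$ for $z<z_1$ and $P<z$ for $z>z_1$.

By \eqref{sigma2}, the function $\rho P^{2\beta}\dot\sigma$ decreases from $0$ for $z<z_1$, and increases for $z>z_1$. If it ever became positive, then $\dot\sigma\ge c\,e^zz^{-A-2\beta}$ for large $s$. This would give $\sigma\to+\infty$ and $P/z\to+\infty$, which contradicts $P<z$. Therefore $\dot\sigma\le0$ on $\R$, and $\sigma\le n$ by \eqref{ic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} J.~Bebernes and D.~Eberly, \emph{Mathematical Problems from Combustion Theory}, Springer, New York, 1989.

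\bibitem{BW} P.~Bizo\'n and A.~Wasserman, Nonexistence of shrinkers for the harmonic map flow in higher dimensions, \emph{Int. Math. Res. Not.} (2015), 7757--7762.

\bibitem{BCN} A.~Boscaggin, F.~Colasuonno and B.~Noris, A priori bounds and multiplicity of positive solutions for $p$-Laplacian Neumann problems with sub-critical growth, arXiv:1802.07110.

\bibitem{BuddQi} C.~J.~Budd and Y.-W.~Qi, The existence of bounded solutions of a semilinear elliptic equation, \emph{J. Differential Equations} 82 (1989), 207--218.

\bibitem{CK} A.~Castro and A.~Kurepa, Infinitely many radially symmetric solutions to a superlinear Dirichlet problem in a ball, \emph{Proc. Amer. Math. Soc.} 101 (1987), 57--64.

\bibitem{ET} D.~Eberly and W.~C.~Troy, Existence of logarithmic-type solutions to the Kapila--Kassoy problem in dimensions 3 through 9, \emph{J. Differential Equations} 70 (1987), 309--324.

\bibitem{FT} S.~Filippas and A.~Tertikas, On similarity solutions of a heat equation with a nonhomogeneous nonlinearity, \emph{J. Differential Equations} 165 (2000), 468--492.

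\bibitem{GK} Y.~Giga and R.~V.~Kohn, Asymptotically self-similar blow-up of semilinear heat equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 297--319.

\bibitem{IMS} R.~G.~Iagar, A.~I.~Mu\~noz and A.~S\'anchez, Self-similar blow-up solutions for the supercritical parabolic Hardy--H\'enon equation, preprint.

\bibitem{Lepin88} L.~A.~Lepin, Countable spectrum of eigenfunctions of the nonlinear heat equation with distributed parameters, \emph{Differ. Uravn.} 24 (1988), 1226--1234.

\bibitem{Lepin90} L.~A.~Lepin, Self-similar solutions of a semilinear heat equation, \emph{Mat. Model.} 2 (1990), 63--74.

\bibitem{Miz04} N.~Mizoguchi, Blowup behavior of solutions for a semilinear heat equation with supercritical nonlinearity, \emph{J. Differential Equations} 205 (2004), 298--328.

\bibitem{Miz09} N.~Mizoguchi, Nonexistence of backward self-similar blowup solutions to a supercritical semilinear heat equation, \emph{J. Funct. Anal.} 257 (2009), 2911--2937.

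\bibitem{NIST} F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PQ} P.~Pol\'a\v cik and P.~Quittner, On the multiplicity of self-similar solutions of the semilinear heat equation, \emph{Nonlinear Anal.} 191 (2020), 111639.

\bibitem{Troy} W.~C.~Troy, The existence of bounded solutions of a semilinear heat equation, \emph{SIAM J. Math. Anal.} 18 (1987), 332--336.

\end{thebibliography}

\end{document}
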